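\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tH}{\widetilde H}
\renewcommand{\epsilon}{\varepsilon}

\title{Random complexes of two non-adjacent cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frick and Newman on a random
simplicial complex with fundamental group $\Z/2\Z$, and we correct its
last assertion. One estimate for a weighted Laplacian replaces their
spectral analysis and also settles the rational homology group that they
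left open. The last assertion, that homology vanishes above the critical
dimension, is false for part of the stated parameter range. We prove it
for exactly those parameters for which it is true.
\end{abstract}

\maketitle

\section{Introduction}

The homology of a sparse random complex tends to concentrate in a single
dimension. For the flag complex of the Erd\H{o}s--R\'enyi graph $G(n,p)$
this was shown, with rational coefficients, by
Kahle~\cite{KahleClique,KahleSharp}. Frick and Newman~\cite{FN} studied
the same phenomenon in a model whose fundamental group is typically
$\Z/2\Z$.

For a graph $G$, let $Z(G)$ be the complex whose faces are the vertex
sets in which every three vertices span an odd number of edges of $G$.
Write $Z\sim Z(n,p)$ if $Z=Z(G)$ with $G\sim G(n,p)$. For $d\ge1$ define
$\alpha_d\in(\frac1{d+1},\frac1d)$ by
\[
  \frac1{\alpha_d}=d+\frac12+\frac1{2d+3}.
\]
We prove the following.

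\begin{theorem}\label{main}
Fix $d\ge1$ and $1/(d+1)<\alpha<1/d$, and let $Z\sim Z(n,n^{-\alpha})$.
Then with high probability:
\begin{enumerate}
\item $\pi_1(Z)=\Z/2\Z$.
\item $\pi_k(Z)=0$ for $2\le k\le d$.
\item $\pi_k(Z)\otimes\Q=0$ for $d+1\le k\le 2d$.
\item $H_{2d+1}(Z)\ne0$.
\item $H_k(Z)=0$ for all $k\ge 2d+3$, and also for $k=2d+2$ if
$\alpha>\alpha_d$.
\end{enumerate}
\end{theorem}

The main theorem of Frick and Newman \cite[Theorem~1]{FN} asserts (1),
(2) and (4), asserts (3) for $k\le 2d-2$, and asserts (5) without the
condition $\alpha>\alpha_d$. That form of (5) cannot be proved, because
it is false.

\begin{theorem}\label{counter}
Fix $d\ge1$ and let $Z\sim Z(n,n^{-\alpha})$. If
$1/(d+1)<\alpha<\alpha_d$, then $H_{2d+2}(Z)\neq0$ with high probability.
If $\alpha=\alpha_d$, then $H_{2d+2}(Z)\ne0$ with probability bounded
away from zero.
\end{theorem}

For instance, $H_4(Z)\ne0$ with high probability when
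$1/2<\alpha<10/17$. Thus Theorem~\ref{main} contains every true case of
\cite[Theorem~1]{FN}.

The only earlier proof of (1)--(4) that we know of is the one
in~\cite{FN}, and most of its length goes into~(3). There, cycles are
first moved into pure subcomplexes, which are then treated by the
Ballmann--\'Swi\k{a}tkowski criterion~\cite{BS} and a Mayer--Vietoris
argument. The links that occur require the spectral gap theorem of
Hoffman, Kahle and Paquette~\cite{HKP}, as well as expansion estimates
for random bipartite graphs derived from a lemma of Bilu and
Linial~\cite{BL}.

Our proof uses none of these. We keep Garland's idea~\cite{Garland} of
writing a Laplacian as a sum over links, but apply it directly to the
double cover of $Z$, with weights that are products over the two sides
of a face. With such weights the bipartite part of a link contributes
only through its missing edges, and it is enough to count them. This
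estimate covers all dimensions up to $2d$, so it answers the question
about dimension $2d-1$ in \cite[Section~8]{FN}. In dimension zero it
provides the base case of the induction that gives (1) and~(2). Apart
from textbook facts, we quote only the nerve theorem and the rational
Hurewicz theorem.

Several ingredients are borrowed. The double cover is that of~\cite{FN},
and its graph is classical in the theory of two-graphs~\cite{Seidel}.
Harmonic cochains go back to Eckmann~\cite{Eckmann}. Garland's identity
for general weights is known, see~\cite{HJ,Lew}, and his method was
applied to flag complexes in~\cite{ABM,KahleSharp}. The induction over
vertex stars is due to Meshulam~\cite{Meshulam} and Kahle
\cite[Lemma~4.2]{KahleClique}. Both it and the face count behind~(4) are
also used in~\cite{FN}. Part~(5) needs a new argument, longer than the
faulty one it replaces. It builds on Kahle's reduction to cycles with
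boundedly many vertices \cite[Section~5]{KahleClique}; see
also~\cite{Malen}.

\subsection{Organization of the paper}
Section~\ref{prelim} fixes conventions. Section~\ref{cover} describes
the double cover and proves the random graph estimates that we need.
Sections~\ref{rational} and~\ref{homotopy} prove parts (1)--(3) of
Theorem~\ref{main}, and Section~\ref{top} proves parts (4) and~(5).
Section~\ref{extra} proves Theorem~\ref{counter} and locates the error
in~\cite{FN}.

\section{Preliminaries}\label{prelim}

Throughout, $d\geq1$ and $1/(d+1)<\alpha<1/d$ are fixed, $p=n^{-\alpha}$,
$G\sim G(n,p)$ and $Z=Z(G)$. Thus $np^d$ is a positive power of $n$ and
$np^{d+1}\to0$. An event holds \emph{with high probability} if its
probability tends to $1$ as $n\to\infty$.

Homology has integer coefficients unless others are shown. The empty set
is a face of dimension $-1$. We write $K[W]$ for the subcomplex or
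subgraph of $K$ induced on $W$, and $X(\Gamma)$ for the flag complex of a
graph $\Gamma$. The open and closed neighborhoods of a vertex $v$ in a
graph are $N(v)$ and $N[v]$. The all-ones matrix is $J$, the adjacency
matrix of $G[U]$ is $A_U$, and $\|\cdot\|$ is the Euclidean norm or the
associated operator norm.

\begin{theorem}[{Bj\"orner \cite[Theorem~6]{Bjorner}}]\label{nerve}
Let a finite connected simplicial complex $K$ be covered by finitely many
subcomplexes, and suppose that for all $t\ge1$ every nonempty
intersection of $t$ of them is $(k-t+1)$-connected. If the nerve of the
cover is $k$-connected, then so is $K$.
\end{theorem}

\begin{theorem}[Serre \cite{Serre}]\label{serre}
If $K$ is a simply connected complex and $H_k(K;\Q)=0$ for
$2\le k\le r$, then $\pi_k(K)\otimes\Q=0$ for $2\le k\le r$.
\end{theorem}

\section{The double cover and its links}\label{cover}

A graph in which no triple spans exactly two edges is a disjoint union of
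cliques, and it has at most two components if and only if every triple
spans an edge. So the faces of $Z$ are the unions of two disjoint,
possibly empty cliques with no edge between them. The face determines
this unordered pair of cliques, which we call its \emph{sides}.

Let $\tZ$ be the flag complex on the $2n$ vertices $\pm v$, $v\in[n]$,
with the following edges. Copies of distinct vertices $u,v$ are adjacent
if their signs agree and $uv\in E(G)$, or if their signs differ and
$uv\notin E(G)$. The \emph{antipodal} vertices $+v$ and $-v$ are not
adjacent and have no common neighbor. Their closed stars are therefore
disjoint, and forgetting signs maps each isomorphically onto the closed
star of $v$ in $Z$. Hence $\tZ\to Z$ is a double cover, and vertex links
in $Z$ are flag complexes. These remarks apply to every graph.

\begin{theorem}\label{coverthm}
With high probability $\tZ$ is $d$-connected and $\tH_k(\tZ;\Q)=0$ for
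all $k\le 2d$.
\end{theorem}

Call a set $S$ of vertices of $\tZ$ \emph{admissible} if it contains no
antipodal pair. Its \emph{type} is $(a,b)$ if it has $a$ plus vertices
and $b$ minus vertices. Let $L_S$ be the subcomplex of $\tZ$ induced on
the common neighbors of $S$, so that $L_\emptyset=\tZ$, and let
$U_\pm(S)=\{v\in[n]:\pm v\in L_S\}$. Set $\epsilon=(12d)^{-2}$.

\begin{lemma}\label{random}
With high probability the following hold for every admissible $S$ with
$|S|\le 2d+1$, where $(a,b)$ is the type of $S$ and $U=U_+(S)$.
\begin{enumerate}
\item[(a)] If $a\le d$, then
$(1-\epsilon)np^a\le |U|\le(1+\epsilon)np^a$.
\item[(b)] If $a\le d-1$, then $\|A_U-pJ\|\le\epsilon np^{a+1}$.
\end{enumerate}
The same holds with the two signs exchanged.
\end{lemma}

\begin{proof}
There are $O(n^{2d+1})$ sets $S$. For each, $|U|$ is binomial with mean
$(n-a-b)p^a(1-p)^b=(1+o(1))np^a$, so (a) follows from Chernoff's bound.

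For (b) we use the trace method, as in~\cite{FK}. Reveal the edges of $G$
at the vertices underlying $S$. This determines $U$ and reveals no pair
inside $U$. By (a) we may assume $|U|\le m:=2np^a$. The matrix
$B=A_U-p(J-I)$ has zero diagonal. Its entries above the diagonal are
independent and centered, and their higher moments are at most $p$ in
absolute value. A closed walk of length $2r$ contributes to
$\E\tr B^{2r}$ only if it uses each of its edges at least twice. It then
has $j\le r$ distinct edges and at most $j+1$ vertices. So for fixed $r$,
\[
 \E\|B\|^{2r}\le\E\tr B^{2r}
 =O\Big(\sum_{j\le r}m^{j+1}p^j\Big)=O\big(m(mp)^r\big).
\]
By Markov's inequality, $\|B\|>\epsilon mp/4$ has probability
$O(m(mp)^{-r})$. Since $mp\ge np^d$, this is $o(n^{-2d-1})$ for a large
enough $r$. As $A_U-pJ=B-pI$, part (b) follows. Finally,
$U_-(S)=U_+(-S)$.
\end{proof}

In the next two sections we assume that $n$ is large and that $G$
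satisfies Lemma~\ref{random}. If $|S|\le 2d+1$, then one sign occurs at
most $d$ times in $S$, so
\begin{equation}\label{nonempty}
 L_S\text{ has a vertex for every admissible $S$ with }|S|\le 2d+1.
\end{equation}

\section{Vanishing of rational homology}\label{rational}

This section proves the homological half of Theorem~\ref{coverthm}, for
all the complexes $L_S$ at once.

\begin{lemma}\label{laplace}
If $S$ is admissible and $0\le k\le 2d-|S|$, then $\tH_k(L_S;\Q)=0$.
\end{lemma}

\begin{proof}
Put $c_i=1/(np^i)$ for $0\le i\le d$ and $c_i=n^{-3}$ for $i>d$. If
$\sigma$ is a face of $L_S$, then $S\cup\sigma$ is admissible and the
link of $\sigma$ in $L_S$ is $L_{S\cup\sigma}$. Give $\sigma$ the weight
\[
 w(\sigma)=\prod_{i<a}c_i\prod_{i<b}c_i,
 \qquad\text{where $(a,b)$ is the type of $S\cup\sigma$.}
\]
Below, $\eta$, $\rho$ and $\theta$ run over the faces of $L_S$ of
dimensions $k-1$, $k$ and $k+1$, each with a fixed orientation, and
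$x\eta$ is the oriented face obtained by putting the vertex $x$ in front
of $\eta$.

In a given class of $\tH^k(L_S;\R)$, choose the cocycle $\varphi$ that
minimizes $\sum_\rho w(\rho)\varphi(\rho)^2$. It suffices to show that
$\varphi=0$. Since $\varphi$ is a cocycle and is $w$-orthogonal to all
coboundaries,
\[
 0=\sum_\theta w(\theta)\big(\delta\varphi(\theta)\big)^2
 +\sum_\eta\frac1{w(\eta)}
   \Big(\sum_{x\in\lk\eta}w(x\eta)\varphi(x\eta)\Big)^2 .
\]
Put $g=\sqrt w\,\varphi$ and $g_\eta(x)=g(x\eta)$. Expand the squares,
using $\delta\varphi(xy\eta)=\varphi(y\eta)-\varphi(x\eta)+\cdots$ for
the cross terms of the first sum. The result is
\begin{equation}\label{identity}
 0=\sum_\rho D(\rho)g(\rho)^2+\sum_\eta g_\eta^{\top}M_\eta\,g_\eta,
\end{equation}
where, for vertices $x,y$ of $\lk\eta$,
\[
 D(\rho)=\sum_{z\in\lk\rho}\frac{w(z\rho)}{w(\rho)},\qquad
 M_\eta(x,y)=\frac{\sqrt{w(x\eta)w(y\eta)}}{w(\eta)}
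 -\frac{w(xy\eta)}{\sqrt{w(x\eta)w(y\eta)}},
\]
and the last term is present only if $x$ and $y$ are adjacent.

As $|S\cup\rho|\le 2d+1$, one sign occurs $i\le d$ times in $S\cup\rho$.
By Lemma~\ref{random}(a) at least $(1-\epsilon)np^i$ vertices of
$\lk\rho$ have that sign. Each contributes $c_i$, so
$D(\rho)\ge1-\epsilon$.

Now fix $\eta$, let $T=S\cup\eta$ have type $(a,b)$, and sort the
vertices of $\lk\eta$ by sign. Then
\[
 M_\eta=\begin{pmatrix}
 c_aJ-c_{a+1}A_{U_+(T)}&\sqrt{c_ac_b}\,R\\[2pt]
 \sqrt{c_ac_b}\,R^\top&c_bJ-c_{b+1}A_{U_-(T)}
 \end{pmatrix},
\]
where the $0/1$ matrix $R$ records which pairs of a plus vertex and a
minus vertex are \emph{not} adjacent in~$\tZ$.

If $a<d$, the upper left block is $c_{a+1}(pJ-A_{U_+(T)})$, which has
norm at most $\epsilon$ by Lemma~\ref{random}(b). If $a\ge d$, it differs
from the positive semidefinite matrix $c_aJ$ by a matrix of norm at most
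$n^{-2}$. The lower right block is handled in the same way.

For the other two blocks, note that $\|R\|^2$ is at most the number of
ones in $R$. If $a,b\le d$, then by Lemma~\ref{random}(a) there are at
most $2np^b$ columns, and column $y$ contains
\[
 |U_+(T)|-|U_+(T\cup\{y\})|\le 2\epsilon np^a
\]
ones. Otherwise $c_ac_b\le n^{-3}$, while $R$ has at most $n^2$ entries.
In both cases $c_ac_b\|R\|^2\le4\epsilon$.

Thus every eigenvalue of $M_\eta$ is at least
$-\epsilon-2\sqrt\epsilon\ge-3\sqrt\epsilon$. Since
$\sum_\eta\|g_\eta\|^2=(k+1)\|g\|^2$, equation~\eqref{identity} gives
\[
 0\ge\big(1-\epsilon-3(2d+1)\sqrt\epsilon\big)\|g\|^2 .
\]
The factor in parentheses is positive, so $g=0$.
\end{proof}

\section{Vanishing of homotopy}\label{homotopy}

The other half of Theorem~\ref{coverthm} follows from the case $k=0$ of
Lemma~\ref{laplace} by induction.

\begin{lemma}\label{connected}
If $S$ is admissible, $k\ge0$ and $|S|+2k\le 2d$, then $L_S$ is
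$k$-connected.
\end{lemma}

\begin{proof}
By \eqref{nonempty} and Lemma~\ref{laplace}, $L_S$ is connected. Let
$k\ge1$ and cover $L_S$ by its closed vertex stars. Since $L_S$ is flag,
the stars of a set $T$ of $t$ vertices meet in the subcomplex induced on
the vertices that are equal or adjacent to each member of $T$. This is
empty if $T$ is not admissible. If $T$ is admissible, it is a cone when
it contains a member of $T$, as it does for $t=1$, and otherwise it is
$L_{S\cup T}$.

For $2\le t\le k+1$ we have $|S|+t+2(k-t+1)\le 2d$, so $L_{S\cup T}$ is
$(k-t+1)$-connected by induction on $k$. For larger $t$,
Theorem~\ref{nerve} requires nothing of a nonempty intersection.

For $t\le k+2$ we have $|S|+t\le 2d+1$. So by \eqref{nonempty} the nerve
has the same $(k+1)$-skeleton as the complex of all admissible sets of
vertices of $L_S$. That complex is a simplex if $S\ne\emptyset$, and the
boundary of the $n$-dimensional cross-polytope if $S=\emptyset$. The
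nerve is therefore $k$-connected, and Theorem~\ref{nerve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coverthm} and of parts (1)--(3) of
Theorem~\ref{main}]
Theorem~\ref{coverthm} is the case $S=\emptyset$ of Lemmas~\ref{laplace}
and~\ref{connected}. In particular the double cover $\tZ$ is simply
connected, so $\pi_1(Z)=\Z/2\Z$ and $\pi_k(Z)\cong\pi_k(\tZ)$ for
$k\ge2$. This gives (1) and (2), and Theorem~\ref{serre} gives~(3).
\end{proof}

\section{Homology from dimension $2d+1$ on}\label{top}

We first obtain homology in dimension $2d+1$ by counting faces.

\begin{proof}[Proof of part (4) of Theorem~\ref{main}]
Let $f_i$ be the number of $i$-faces of $Z$, and let
$\mu=n^{2d+2}p^{d(d+1)}$. Building faces of $\tZ$ of type $(d+1,d+1)$ one
vertex at a time, we see from Lemma~\ref{random}(a) that
$f_{2d+1}=\Omega(\mu)$ with high probability. A face with $2d+1$ vertices
spans at least $\binom d2+\binom{d+1}2=d^2$ edges of $G$, and a face with
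$2d+3$ vertices spans at least $(d+1)^2$. Hence
\[
 \E f_{2d}=O\big(\mu/(np^d)\big)=o(\mu),\qquad
 \E f_{2d+2}=O(\mu\,np^{d+1})=o(\mu).
\]
The rank of $H_{2d+1}(Z)$ is at least $f_{2d+1}-f_{2d}-f_{2d+2}$, which
by Markov's inequality is positive with high probability.
\end{proof}

For part (5) we treat sparse graphs first, and then reduce to subgraphs
of $G$ of bounded size. If $k\geq0$ and $\tH_k(K)\ne0$, a
\emph{$k$-core} of $K$ is a minimal induced subcomplex $K'$ with
$\tH_k(K')\ne0$. The exact sequence
\[
 \tH_k(K'-v)\to\tH_k(K')\to\tH_{k-1}(\lk_{K'}v)
\]
shows that every vertex link in a $k$-core has $\tH_{k-1}\ne0$. The next
lemma is well known; compare \cite[Section~5]{KahleClique}.

\begin{lemma}\label{flag}
A flag complex with $\tH_k\ne0$ has at least $2k+2$ vertices. If it has
exactly $2k+2$, then its non-edges form a perfect matching.
\end{lemma}

\begin{proof}
The case $k=-1$ is trivial. For $k\ge0$, each vertex of a $k$-core has at
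least $2k$ neighbors in the core, by induction. It also has a
non-neighbor there, since the core is not a cone. Both claims follow.
\end{proof}

\begin{lemma}\label{sparse}
Let $\Gamma$ be a graph whose nonempty subgraphs all have average degree
less than $2d+2$.
\begin{enumerate}
\item[(a)] $H_k(X(\Gamma))=0$ for $k\ge d+1$.
\item[(b)] If $H_k(Z(\Gamma))\ne0$ with $k\ge 2d+2$, then $k=2d+2$ and
some subgraph of $\Gamma$ has average degree at least
$2d+1+\frac2{2d+3}=2/\alpha_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $k$-core of $X(\Gamma)$ has minimum degree at least $2k$ by
Lemma~\ref{flag}. This proves (a).

For (b), pass to an induced subgraph so that $Z(\Gamma)$ is itself a
$k$-core. Degrees and neighborhoods will refer to $\Gamma$. Fix a vertex
$v$. Call its neighbors \emph{near}, and the vertices outside $N[v]$
\emph{far}. In the flag complex $\lk v$, two vertices of the same kind
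are joined when they are adjacent in $\Gamma$, and two of different kinds
are joined when they are not.

Let $K$ be a $(k-1)$-core of $\lk v$. If $K$ has no far vertex, then
$\deg v\ge 2k$ by Lemma~\ref{flag}. Otherwise some far vertex $z$ of $K$
has at most $2d+1$ far neighbors in $K$. The flag complex $Q=\lk_Kz$ has
$\tH_{k-2}(Q)\neq0$, so
\begin{equation}\label{count}
 2k-2\le|V(Q)|\le\deg v+2d+1.
\end{equation}
In either case $\deg v\ge 2k-2d-3$. Some vertex has degree at most
$2d+1$, so $k=2d+2$, and all degrees are at least $2d+1$.

Suppose that $\deg v=2d+1$. Then equality holds in \eqref{count}, so $Q$
contains $N(v)$ and the non-edges of $Q$ form a perfect matching. Since
$|N(v)|$ is odd, some near vertex $u$ is matched to a far vertex $u'$. In
terms of $\Gamma$ this says that
\[
 N[v]\cup\{u'\}\subseteq N[u]
 \qquad\text{and}\qquad N(u')\cap N[v]=\{u\}.
\]
In particular $\deg u\ge2d+2$. Assign $v$ to one such $u$. This
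partitions $V(\Gamma)$ into groups, each consisting of a vertex $u$ of
degree $2d+1+j$ with $j\ge1$, together with the vertices assigned to it.
It is enough to show that such a group has at most $(2d+3)j/2$ members,
for then its average degree is at least $2d+1+\frac{2}{2d+3}$. We may
assume that some $v$ is assigned to $u$, with $u'$ as above.

The group lies in $N[u]$, which has $2d+2+j$ elements. This suffices if
$j\ge3$. If $j\le2$, then $u'$ has at most two neighbors in $N[u]$,
whereas a vertex assigned to $u$ has $2d+1\geq3$. So $u'$ is not in the
group, which suffices for $j=2$. If $j=1$, then $N[u]=N[v]\cup\{u'\}$, so
a second vertex $v'$ assigned to $u$ would satisfy $N[v']=N[v]$. Then
$\lk v$ would be a cone with apex $v'$, which is impossible in a core. So
the group has only two members.
\end{proof}

\begin{proof}[Proof of part (5) of Theorem~\ref{main}]
Choose an integer $m_0$ with $(d+1)(m_0-d-1)>m_0/\alpha$. The expected
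number of subgraphs of $G$ with $m$ vertices and $e$ edges is
$O(n^{m-\alpha e})$. So with high probability
\begin{equation}\label{local}
 \text{every subgraph of $G$ with $m\le 2m_0$ vertices has at most
 $m/\alpha$ edges.}
\end{equation}
Assume this. As $2/\alpha<2d+2$, Lemma~\ref{sparse} applies to these
subgraphs.

Call a clique \emph{large} if it has at least $d+1$ vertices. Two large
cliques lie in the same \emph{cluster} if one can be turned into the
other by adding and deleting single vertices, passing only through large
cliques. Explore a cluster starting from a clique with $d+1$ vertices.
Each new vertex has at least $d+1$ neighbors among the earlier ones, so
the first $m$ vertices span at least $(d+1)(m-d-1)$ edges. By
\eqref{local}, the union $V(C)$ of a cluster $C$ has fewer than $m_0$
vertices.

Let $X=X(G)$ and $W\subseteq[n]$. For $j\ge d+1$, a $j$-face of $X$ lies
in the same cluster as its $(j-1)$-faces. So a $j$-cycle of $X[W]$ is a
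sum of cycles in the complexes $X[W\cap V(C)]$, and these are boundaries
by Lemma~\ref{sparse}(a). Consequently the chain complex $\Lambda(W)$ of
$X[W]$ relative to its $(d-1)$-skeleton, which is generated by the large
cliques in $W$, has homology only in degree $d$.

Let $Y\subseteq Z$ consist of the faces with at most one large side.
Filter $Y[W]$ by subcomplexes
$Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_d=Y[W]$. Here $Y_{-1}$
consists of the faces with no large side, and $Y_i$ adds the faces with
one large side and one side $\tau$ of size $i$. The chain complex of
$(Y_i,Y_{i-1})$ is the direct sum, over these cliques $\tau$, of the
complexes $\Lambda(W\setminus\bigcup_{v\in\tau}N[v])$ shifted up by $i$.
It has homology only in degree $d+i\le2d$. Since $\dim Y_{-1}<2d$, we get
$H_j(Y[W])=0$ for $j\ge 2d+1$. Therefore
\begin{equation}\label{relative}
 H_k(Z[W])\cong H_k(Z[W],Y[W])
 \qquad\text{for all $W\subseteq[n]$ and $k\ge 2d+2$.}
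\end{equation}

The chain complex of $(Z,Y)$ is generated by the faces with two large
sides. It splits as a direct sum according to the unordered pair of
clusters $C,C'$ that contain the sides, where $C=C'$ is allowed. The
summand for $C,C'$ is also a direct summand of the chain complex of
$(Z[W],Y[W])$ for $W=V(C)\cup V(C')$. So if $H_k(Z)\ne0$ with
$k\ge 2d+2$, then \eqref{relative} gives $H_k(Z[W])\ne0$ for some $W$
with $|W|\le 2m_0$. As $Z[W]=Z(G[W])$, Lemma~\ref{sparse}(b) and
\eqref{local} force $k=2d+2$ and $2/\alpha\ge2/\alpha_d$, that is,
$\alpha\le\alpha_d$.
\end{proof}

\section{The extra homology group}\label{extra}

We now show that the bound in Lemma~\ref{sparse}(b) is attained. As in
\cite[Section~6]{KahleClique}, we find a sphere that contains a maximal
face.

Let $O$ and $O'$ be disjoint copies of the complete graph on $2d+2$
vertices with a perfect matching removed. Their flag complexes are
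$d$-spheres. Form a graph $F$ by adding a vertex $h$ adjacent to all of
$O$, a vertex $h'$ adjacent to all of $O'$, and the edge $hh'$. For
$d=1$, this is a pair of wheels with four spokes whose hubs are joined.
The complex $Z(F)$ contains the join
\[
 \Sigma=X(O)*X(O')*\{\emptyset,\{h\},\{h'\}\},
\]
which is a sphere of dimension $2d+2$. Fix cliques $\sigma$ in $O$ and
$\tau$ in $O'$ with $d+1$ vertices each. Then
$\rho=\sigma\cup\{h\}\cup\tau$ is a facet of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{counter}]
Call a labeled copy of $F$ in $G$ \emph{good} if it is induced and no
vertex outside it is adjacent to all of $\sigma$ or to all of $\tau$. In
a good copy, $\rho$ is a maximal face of $Z$. Indeed, a vertex extending
$\rho$ must be adjacent to all of one side and to none of the other. But
$\sigma\cup\{h\}$ has no common neighbor, and the only common neighbor of
$\tau$ is $h'$, which is adjacent to $h$. So $\rho$ has coefficient zero
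in every boundary, while it has coefficient $\pm1$ in the fundamental
cycle of $\Sigma$. A good copy thus gives an element of infinite order in
$H_{2d+2}(Z)$.

It remains to find a good copy. Divide each edge of $F$ between its
endpoints as follows. An edge from $h$ or $h'$ to a vertex of $O\cup O'$
gives $\frac12+\frac1{2d+3}$ to that vertex and the rest to $h$ or $h'$.
All other edges are divided equally. Every vertex receives exactly
$1/\alpha_d$, so every subgraph $F'\subseteq F$ satisfies
$e(F')\le v(F')/\alpha_d$.

Let $\xi$ be the number of labeled copies of $F$ in $G$. Sorting pairs of
copies by their intersection, as in \cite[Section~3.1]{JLR}, gives
\[
 \frac{\Var\xi}{(\E\xi)^2}
 =O\Big(\max_{F'\subseteq F,\ e(F')>0}n^{-v(F')+\alpha e(F')}\Big).
\]
If $\alpha<\alpha_d$ this is $o(1)$, and $\xi\ge\E\xi/2$ with high
probability by Chebyshev's inequality. If $\alpha=\alpha_d$ it is $O(1)$,
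and $\xi\ge\E\xi/2$ with probability bounded away from zero by the
Paley--Zygmund inequality. Given that a copy is present, it fails to be
good with probability $O(p+np^{d+1})=o(1)$. By Markov's inequality, with
high probability fewer than $\E\xi/2$ copies fail to be good. The theorem
follows.
\end{proof}

The graph $F$ also shows where the argument in \cite[Section~7]{FN} goes
wrong. The proof of Lemma~27 there lifts an elementary collapse
$(f,f\cup\{v\})$ of $X(G)$ to $\tZ$ by adding $v$ to every face that has
$f$ as a side. This is not possible when $v$ has a neighbor in the other
side. In $X(F)$ the pair $(\tau,\tau\cup\{h'\})$ is an elementary
collapse, but $h'$ cannot be added to $\rho$.

The proof of Lemma~\ref{laplace} works over $\R$ and says nothing about
torsion. We leave open the question from~\cite{FN} of whether
$H_k(\tZ)$ vanishes over the integers for $d<k\le 2d$.

\end{document}
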